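\documentclass{amsart}

\usepackage{amsfonts, amsmath, amsthm}

\numberwithin{equation}{section}
\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\bdy}{\partial}

\begin{document}

\title{Annular-efficient triangulations without crushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaco and Rubinstein showed that every triangulation of a compact, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold with boundary, other than the ball, can be converted algorithmically into an annular-efficient one. We give a short proof that uses neither crushing nor ideal triangulations. We cut off a collar along a normal surface, attach walls to the spine of what remains, and dualize. If the result is not annular-efficient, the same step can be repeated so as to lower the number of triple lines in the spine.
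\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a short proof of the main theorem of Jaco and Rubinstein's paper \cite{JR-ann}. It says that if a $3$--manifold with boundary has no essential spheres, disks or annuli, then any triangulation of it can be converted into one in which every normal disk links a vertex and every incompressible normal annulus links an edge. They deduce that the essential surfaces of bounded Euler characteristic in such a manifold have only finitely many boundary slopes.

The proof in \cite{JR-ann} passes through ideal triangulations. The given triangulation is crushed to an ideal one, after the obstructions to crushing studied in \cite{JR-0eff} have been removed. It is then crushed further, and finally inflated by the construction of \cite{JR-inf}; closed normal surfaces are followed through the inflation by means of cell-like maps. Bryant, Jaco and Rubinstein \cite{BJR} take the same route and obtain boundary-efficient triangulations as well. An independent existence proof by Bachman and Schleimer is reported in \cite{JR-ann}; we have not seen it.

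Our observation is that no ideal triangulation is needed. When a collar is cut off along a normal surface, the remaining piece already has a simple spine. The regions and triple lines of this spine need not be cells, and this is the dual form of the obstructions to crushing. However, we can run walls from the spine out to the boundary and place them so that they cut the spine into cells. The result is dual to a triangulation of the compact manifold. This single step replaces both crushing and inflation.

Several ingredients are borrowed. Barriers, blocks and chains come from \cite{JR-0eff}. From \cite{JR-ann} we keep the idea that an unwanted disk or annulus is a barrier that produces a new boundary-parallel normal surface, and our Proposition \ref{fundamental} adapts the argument of their Proposition 4.2. Cutting a spine along a normal surface is Matveev's technique \cite{Mat}; see also \cite{FM}. Our count of chains is a variant of Kneser's finiteness argument \cite{Kne}. Spines that meet the boundary in a trivalent graph appear in \cite{TV, MP}, and Amendola \cite{Ame} builds them by attaching walls to a standard spine, just as we do to a simple one. The proof itself assumes only classical normal surface theory and elementary PL topology.

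In Section 2 we fix conventions and prove the form of the barrier argument that we use. In Section 3 we construct the new triangulation and determine the normal surfaces that lie near its boundary. In Section 4 we prove the theorem:

\vspace{.125 in}
\noindent{\bf Theorem \ref{main}.} \emph{Let $M$ be a compact, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold with $\bdy M\ne\emptyset$ and $M\ne\mathbb B^3$. There is an algorithm that converts any given triangulation of $M$ into an annular-efficient triangulation of $M$.}

\section{Triangulations and normal surfaces}
As in \cite{JR-ann}, a triangulation consists of oriented tetrahedra glued by orientation-reversing face pairings, so all our $3$--manifolds are orientable. Statements about a single tetrahedron or face refer to it before identifications.

Throughout, $M$ is connected and satisfies the hypotheses of Theorem \ref{main}. Here \emph{an-annular} means that every properly embedded incompressible annulus is parallel into $\bdy M$. No component of $\bdy M$ is a sphere, and a properly embedded annulus is incompressible exactly when its boundary curves are essential in $\bdy M$.

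\begin{lem}\label{top}
$M$ contains no projective plane and no properly embedded M\"obius band with essential boundary, and $M$ is not an $I$--bundle over a closed surface.
\end{lem}

\begin{proof}
An irreducible orientable manifold containing a projective plane is $\mathbb RP^3$, which is closed. Let $N$ be a regular neighborhood of a M\"obius band with essential boundary. Its frontier is an incompressible annulus that winds twice around the solid torus $N$, so it must be parallel into $\bdy M$ on the other side. Then $M\cong N$, which is $\bdy$--reducible. Finally, if $M$ were an $I$--bundle, its base would be neither $S^2$ nor $\mathbb RP^2$, and the fibers over a two-sided nonseparating curve would form an essential annulus.
\end{proof}

\subsection*{Normal surfaces}
We use the following classical facts \cite{Hak, JT, Mat}.
\begin{enumerate}
\item[(N1)] A normal surface is determined, up to normal isotopy, by the number of points in which it meets each edge.
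\item[(N2)] Every normal surface is a Haken sum of \emph{fundamental} surfaces. These are connected, finite in number, and can be listed by an algorithm. Euler characteristic and boundary are additive under Haken sum.
\item[(N3)] There is an algorithm to decide whether a compact irreducible $3$--manifold has compressible boundary.
\end{enumerate}
A Haken sum is formed by cutting and pasting near the union of its summands. A vertex-linking surface or curve can be moved off any other normal surface or curve, so if it is a summand, it is a component of the sum.

\begin{lem}\label{surface}
Let $B$ be a closed orientable surface triangulated with one vertex $v$.
\begin{enumerate}
\item[(a)] Let $N$ be a regular neighborhood of a nonempty subcomplex $K$ of $B$. Then $N$ is not a sphere; if it is a disk, $K=\{v\}$; and if it is an annulus, $K$ is a single edge.
\item[(b)] Every inessential normal curve in $B$ is vertex-linking.
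\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $K$ has $e>0$ edges and $f$ triangles. Of the $2e$ sides of these edges, let $b$ be the number that face a triangle not in $K$. Then $2e=3f+b$, so
\[\chi(N)=1-e+f=1-\tfrac12(f+b)<1.\]
Each boundary curve of $N$ runs along at least one of these $b$ sides. If $N$ is an annulus, then $f+b=2$ and $b\ge2$, so $f=0$ and $e=1$.

(b) Let $D$ be the disk bounded by the curve. No arc of an edge crosses $D$ with both ends on $\bdy D$: it would cut off a subdisk missing $v$, and an outermost arc there would contradict normality. No edge lies in $D$, since it would bound a disk that is a subcomplex, contrary to (a). So $D$ meets the edges only in arcs from $v$ to $\bdy D$.
\end{proof}

\subsection*{Barriers}
A \emph{core} of a triangulation of $M$ is a compact submanifold $X$ such that $\bdy X$ is a closed normal surface, $X$ contains no vertex, and the closure of $M\setminus X$ is a collar of $\bdy M$. In particular $X\cong M$. The next lemma is a case of the barrier principle of \cite{JR-0eff}.

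\begin{lem}\label{barrier}
Let $F$ be a normal surface, possibly empty. Let $Z$ be the union of $\bdy M$, $F$, and some of the closed segments into which $F$ divides the edges. Suppose $Z$ contains every vertex and each component of $Z$ meets $\bdy M$. Given a collar of $\bdy M$ that is a neighborhood of $Z$, we can construct a core disjoint from $Z$.
\end{lem}

\begin{proof}
Let $S$ be the frontier of the collar, in general position. It is incompressible and has no sphere components. Haken's procedure makes it normal by finitely many moves, each guided by a disk $D$ in a face or a tetrahedron. Either $D\cap S=\bdy D$, and $D$ replaces the disk that $\bdy D$ bounds in $S$; or $\bdy D$ consists of an arc in $S$ and an arc in an edge, and $S$ is pushed across $D$.

The surface $F$ cuts each tetrahedron into balls, each of which meets a face in at most one disk and an edge in at most one segment. Thus the disk $D$ can always be chosen in the ball containing the piece of $S$ that is to be simplified, and so misses $F$. A segment that meets $S$ does not belong to $Z$, so $D$ misses $Z$. Moreover, a sphere in $M\setminus Z$ bounds a ball in $M\setminus Z$, because each component of $Z$ meets $\bdy M$. Hence every move is an ambient isotopy supported in $M\setminus Z$, and the final surface bounds the required core.
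\end{proof}

\section{Basics of cores and spines}

\subsection*{Blocks and chains}
Let $Y$ be a compact $3$--dimensional submanifold of the interior of $M$ that has normal boundary and contains no vertex. It meets the tetrahedra in \emph{blocks} of three kinds:
\begin{itemize}
\item \emph{truncated tetrahedra}, cut out by four normal triangles;
\item \emph{prisms}, cut out by a quadrilateral and two triangles;
\item \emph{product blocks}, lying between two parallel normal disks.
\end{itemize}
It meets the faces in \emph{hexagons}, cut out by three normal arcs, and \emph{trapezoids}, lying between two parallel arcs. The three kinds of block have four, two and no hexagons, respectively. Declare the two hexagons of each prism to be equivalent. We call the resulting equivalence classes of hexagons \emph{chains}, and write $\ell(Y)$ for the number of chains.

\begin{lem}\label{count}
Let $X$ and $X'$ be cores of the same triangulation, with $X'$ in the interior of $X$. Then either $\ell(X')<\ell(X)$, or a normal isotopy carries $X'$ to $X$.
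\end{lem}

\begin{proof}
Let $Y$ be the closure of $X\setminus X'$. The surface $\bdy X'$ cuts each hexagon of $X$ into one hexagon and some trapezoids, and each prism of $X$ into one prism and some product blocks. So the hexagons of $X$ correspond bijectively to those of $X'$ and $Y$ together, and equivalent hexagons of $X$ give equivalent hexagons of $X'$ or of $Y$. Therefore
\[\ell(X')+\ell(Y)\le\ell(X).\]
If $\ell(Y)=0$, then $Y$ consists of product blocks and is an $I$--bundle. Since both cores are complements of collars, each component of $Y$ is bounded by one component of $\bdy X$ and one of $\bdy X'$. So the bundle is a product, and sliding along its fibers gives the normal isotopy.
\end{proof}

\subsection*{Triangulating a core}
Let $X$ be a core. In each truncated tetrahedron of $X$ place the usual dual polyhedron, a cone over the complete graph on four vertices; it has six \emph{wings}, one dual to each edge. In each prism place a copy of $(\text{tripod})\times I$, and in each product block a middle disk. These pieces meet each hexagon in a tripod and each trapezoid in an arc. They fit together to form a polyhedron $P$, the \emph{spine} of $X$.

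A polyhedron with these three local models is called \emph{simple}. Its cone points are its \emph{vertices}, the components of the set where three sheets meet are its \emph{triple lines}, and the components of the nonsingular set are its \emph{regions}. The triple lines of $P$ are open arcs or circles, and they correspond to the chains of $X$. So $P$ has $\ell(X)$ triple lines.

The spine divides each block into products, one for each normal disk in the boundary of the block. Hence $X$ is the mapping cylinder of a map $r\colon\bdy X\to P$, which is a local embedding and is two-to-one over the regions.

\begin{defn}
A triangulation $\T$ of $M$ is \emph{collared} if
\begin{enumerate}
\item[(i)] it has one vertex in each component of $\bdy M$ and no others; and
\item[(ii)] the part of each tetrahedron that lies in $\bdy M$ is a disjoint union of vertices, edges and faces.
\end{enumerate}
We then write $C_\T$ for a thin regular neighborhood of $\bdy M$. Its frontier is normal, with one disk for each simplex in (ii). Thus the closure $X_\T$ of $M\setminus C_\T$ is a core, and we set $\ell(\T)=\ell(X_\T)$.
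\end{defn}

\begin{prop}\label{walls}
From a core $X$ of any triangulation of $M$, we can construct a collared triangulation $\T'$ of $M$ with $\ell(\T')=\ell(X)$.
\end{prop}

\begin{proof}
Since $X\cong M$, it is enough to triangulate $X$. Let $r\colon\bdy X\to P$ be as above.

\emph{The graph.} The spine $P$ is connected, and by Lemma \ref{top} it is not a closed surface. So we can cut its regions into open disks along finitely many disjoint arcs with ends on the triple lines. We choose the arcs so that every triple line contains an end. Lift each arc to $\bdy X$ and prolong it slightly at both ends.

Let $\Gamma\subset\bdy X$ be the trivalent graph dual to a one-vertex triangulation of each component. Its complement in each component is an open disk. Any two families of $k$ disjoint arcs in a closed connected surface are ambient isotopic, so we may move $\Gamma$ until its edges contain the lifted arcs. Then perturb $\Gamma$, away from those arcs, to put $r|\Gamma$ in general position. This means that $r(\Gamma)$ misses the vertices of $P$ and crosses the triple lines transversely, that the only multiple points of $r|\Gamma$ are transverse double points of edges, and that these points and the images of the vertices of $\Gamma$ lie in regions.

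\emph{The walls.} Call the mapping cylinder of $r$ over an edge of $\Gamma$ a \emph{wall}, and let $Q\subset X$ be the union of $P$ and the walls. Then $Q$ is a simple polyhedron with boundary $Q\cap\bdy X=\Gamma$. Its vertices are of the four kinds in the first column of the table below; note that the two walls at a double point lie on opposite sides of $P$. The second column records which of the six wings at the vertex belong to walls.

\begin{center}\small
\begin{tabular}{l|l|l}
vertex of $Q$ & wings in walls & dual tetrahedron meets $\bdy X$ in\\ \hline
vertex of $P$ & none & four vertices\\
crossing with a triple line & one & an edge and two vertices\\
double point of $r|\Gamma$ & two opposite & two opposite edges\\
image of a vertex of $\Gamma$ & three along one line & a face and a vertex
\end{tabular}
\end{center}

Every triple line of $Q$ is an arc, since $r(\Gamma)$ crosses every triple line of $P$. Every region of $Q$ is a disk. This is clear for the walls. For the others, let $U$ be one of the open disks into which we cut the regions of $P$. A compact component of $r(\Gamma)\cap U$ would contain the image of a whole component of $\Gamma$. That is impossible, because $r^{-1}(U)$ is a pair of disks, while each component of $\Gamma$ carries the fundamental group of a surface of positive genus. So $r(\Gamma)$ cuts $U$ into disks. Finally, $X\setminus Q\cong(\bdy X\setminus\Gamma)\times[0,1)$ consists of one half-ball for each component of $\bdy X$.

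\emph{The dual.} Take a tetrahedron for each vertex of $Q$, and glue faces in pairs as the triple lines dictate. Leave unglued the faces dual to the triple lines that end on $\bdy X$. Since all triple lines and regions are cells, this complex with its vertices truncated is a regular neighborhood of $Q$: the two are assembled in the same way from one piece for each vertex, triple line and region. Putting back the half-balls restores the truncated vertices. We obtain a triangulation $\T'$ of $X$ with one vertex in each boundary component and no others.

An edge of $\T'$ lies in $\bdy X$ exactly when it is dual to a wall. This gives the third column of the table, so $\T'$ is collared. In each tetrahedron, the spine of $X_{\T'}$ is obtained from $Q$ by deleting the wings dual to boundary edges. So that spine is a copy of $P$, and $\ell(\T')=\ell(X)$.
\end{proof}

\subsection*{Normal surfaces in the collar}

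\begin{lem}\label{collar}
Let $\T$ be collared, and let $F$ be a connected normal surface in $C_\T$. Then $F$ is normally isotopic to the frontier of a regular neighborhood of a subcomplex $K$ of a component of $\bdy M$. In particular, $F$ is not a sphere; if it is a disk, $K$ is a vertex; and if it is an annulus, $K$ is an edge.
\end{lem}

\begin{proof}
Let $B$ be the component of $\bdy M$ whose collar contains $F$, and let $v$ be its vertex. The interior edges meet this collar in short segments issuing from $v$, which we call \emph{spokes}. By (ii), an interior face has at most one side in $\bdy M$. So the collar meets the interior faces in \emph{corners}, each lying between two spokes, and \emph{strips}, each running along an edge of $B$ from one spoke to another.

Number the points of $F$ on each spoke $1,2,\dots$, starting at the end away from $v$. In a corner or strip, the arcs of $F$ that join the two spokes are the arcs farthest from $B$, so each joins two points with the same number. The vertices of a normal disk of $F$ that lie on spokes are consecutive around that disk. (For a triangle this is automatic. A quadrilateral in the collar has either all four vertices on spokes or two adjacent ones.) Hence they all have the same number. Two adjacent normal disks share an arc in an interior face, and this arc has an end on a spoke. Since $F$ is connected, only one number occurs. Thus $F$ meets some spoke, and meets no spoke twice.

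The spokes correspond to the interior vertices of the link $L$ of $v$, which is a disk. By (ii), a triangle of $L$ meets $\bdy L$ in at most a single vertex or a single edge. So $L\setminus\bdy L$ retracts onto the subcomplex spanned by the interior vertices, and this subcomplex is connected. Its edges correspond to corners, and the two spokes of a corner meet $F$ equally often. Therefore $F$ meets every spoke exactly once.

Each edge of $B$ has a strip along it, and so meets $F$ in $0$ or $2$ points. Let $K$ consist of $v$ and the edges and triangles of $B$ that miss $F$. A triangle of $B$ with two sides in $K$ belongs to $K$, so the frontier of a regular neighborhood of $K$ in $M$ is normal. It meets every edge as often as $F$ does, and so is normally isotopic to $F$ by (N1). This frontier is homeomorphic to a regular neighborhood of $K$ in $B$, and Lemma \ref{surface}(a) gives the last statement.
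\end{proof}

\section{Annular-efficient triangulations}
A normal annulus is \emph{thin edge-linking} if it is normally isotopic to the frontier of a small regular neighborhood of an edge. Following \cite{JR-ann}, a triangulation of $M$ is \emph{annular-efficient} if every normal disk is vertex-linking (that is, the triangulation is $0$--efficient) and every incompressible normal annulus is thin edge-linking.

\begin{thm}\label{main}
Let $M$ be a compact, orientable, irreducible, $\bdy$--irreducible, an-annular $3$--manifold with $\bdy M\ne\emptyset$ and $M\ne\mathbb B^3$. There is an algorithm that converts any given triangulation of $M$ into an annular-efficient triangulation of $M$.
\end{thm}

\noindent(Outline of proof.) Call a normal surface in a collared triangulation \emph{bad} if it is a sphere, a disk that is not vertex-linking, or an incompressible annulus that is not thin edge-linking about an edge in $\bdy M$. A collared triangulation with no bad surface is annular-efficient. By Lemma \ref{collar}, no bad surface can be normally isotoped into the collar. We use this twice: first to show that a bad surface lets us lower $\ell$, and then to show that we can find a bad surface whenever there is one.

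\begin{prop}\label{descent}
Given a collared triangulation $\T$ of $M$ and a bad surface $F$, we can construct a collared triangulation $\T'$ of $M$ with $\ell(\T')<\ell(\T)$.
\end{prop}

\begin{proof}
Suppose $F$ is a disk or an annulus. Then it is parallel into $\bdy M$ across a ball or solid torus $V$. The other side of $F$ is homeomorphic to $M$, so (N3) tells us which side is $V$. Put $Z=\bdy M\cup F$. If instead $F$ is a sphere, let $V$ be the ball it bounds, and put $Z=\bdy M\cup\alpha\cup F$, where $\alpha$ is a segment of an edge running from a vertex to its first point on $F$.

In either case $Z\cup V$ collapses to $\bdy M$, so its regular neighborhood is a collar. Lemma \ref{barrier} gives a core $X'$ of $\T$ disjoint from $F$. Take $C_\T$ so thin that $X'$ lies in the interior of $X_\T$. A normal isotopy carrying $X'$ to $X_\T$ would carry $F$ into $C_\T$, contrary to Lemma \ref{collar}. So $\ell(X')<\ell(\T)$ by Lemma \ref{count}. Now apply Proposition \ref{walls} to $X'$.
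\end{proof}

\begin{prop}\label{fundamental}
If a collared triangulation $\T$ of $M$ has a bad surface, then it has a fundamental one.
\end{prop}

\begin{proof}
Suppose $F$ is bad and no fundamental surface is. Write $F=F_1+\dots+F_k$ with each $F_i$ fundamental. If $\chi(F_i)>0$, then $F_i$ is a sphere or disk by Lemma \ref{top}. As it is not bad, it is a vertex-linking disk. It is then a component of $F$, so $F=F_i$, a contradiction. Since $\chi(F)\ge0$, it follows that every $\chi(F_i)$ is $0$ and that $F$ is an incompressible annulus.

An inessential boundary curve of some $F_i$ would be vertex-linking by Lemma \ref{surface}(b), and hence would be a component of $\bdy F$. So there are no such curves. By Lemma \ref{top}, each $F_i$ is then either closed or an incompressible annulus. The annuli are not bad, so they link edges in $\bdy M$ and can be placed inside $C_\T$. The closed summands can be placed outside $C_\T$. Since $F$ is connected and has boundary, there are no closed summands. Thus $F$ lies in $C_\T$, contrary to Lemma \ref{collar}.
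\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the given triangulation, choose a forest of interior edges that joins each interior vertex to $\bdy M$ by a unique path. Let $Z$ be the union of $\bdy M$ and this forest. Then $Z$ collapses to $\bdy M$, so Lemma \ref{barrier}, with $F$ empty, gives a core. Proposition \ref{walls} turns this core into a collared triangulation $\T$.

List the fundamental surfaces of $\T$ and check whether any is bad. To do this, compute the topological type of each, test its boundary curves by Lemma \ref{surface}(b), and compare it with the finitely many vertex links and edge links. If one is bad, use Proposition \ref{descent} to replace $\T$ by a collared triangulation with smaller $\ell$, and repeat. Since $\ell$ is a nonnegative integer, we eventually reach a collared triangulation with no bad fundamental surface. By Proposition \ref{fundamental} it has no bad surface at all, and so it is annular-efficient.
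\end{proof}

A face contains at most one hexagon of a core. So if the given triangulation has $t$ tetrahedra, then $\ell<2t$ at the start, and Proposition \ref{walls} is applied at most $2t$ times. For existence alone, fundamental surfaces are not needed: by Proposition \ref{descent}, every collared triangulation that minimizes $\ell$ is annular-efficient.

\end{document}
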